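\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact interpolation functions for weighted $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $1<p<\infty$, a function is an exact interpolation function for weighted $L^p$ spaces if and only if it is the minimum of $\|f_0\|^p+t\|f_1\|^p$ over an affine subspace of a direct sum of two $L^p$ spaces. This solves a problem going back to Foia\c{s} and Lions. For $p=2$, these are the positive Pick functions. For $p\neq2$, we prove that an explicit differential inequality of third order is sufficient, so that no analyticity survives, and that the optimal regularity is $C^{1,1}$.
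\end{abstract}

\maketitle

\section{Introduction}

The Stein--Weiss theorem \cite{SW58} implies that an operator which is a contraction on two weighted spaces $L^p(w_0)$ and $L^p(w_1)$ is also a contraction on
\[
L^p(w_0^{1-a}w_1^{a}) \qquad (0<a<1).
\]
Here and throughout, $1<p<\infty$ and $q=p/(p-1)$. A weight is a measurable function $w:\Omega\to(0,\infty)$ on a $\sigma$-finite measure space $(\Omega,\mu)$, and $L^p(w)=L^p(w\,d\mu)$.

In 1961, Foia\c{s} and Lions \cite{FL61} initiated the study of the functions that can take the place of $t^a$ in this theorem. A Borel function $h:(0,\infty)\to(0,\infty)$ is an \emph{exact interpolation function of power $p$} if
\[
\int|Tx|^p\,w_0\,h(w_1/w_0)\,d\mu\le\int|x|^p\,w_0\,h(w_1/w_0)\,d\mu
\]
for all weights $w_0,w_1$, all $x\in L^p(w_0)+L^p(w_1)$ and all linear operators $T$ on this sum which restrict to contractions of both summands. We write $\cI_p$ for the set of these functions. It will turn out not to matter whether the scalars are real or complex.

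The problem of describing $\cI_p$ has a classical solution when $p=2$. By results of Foia\c{s}--Lions \cite{FL61} and Donoghue \cite{Donoghue67}, the class $\cI_2$ consists of the Pick functions which are positive and regular on $(0,\infty)$. These are the positive operator monotone functions of L\"owner's theory. For general $p$, Peetre \cite{Peetre68} showed that the above inequality holds up to a constant precisely when $h$ is equivalent to a concave function; see also \cite{Sparr78}. With constant one, it is known that $\cI_p$ contains the functions
\begin{equation}\label{eqn:K}
h(t)=\int_{[0,1]}\big(1-b+b\,t^{1-q}\big)^{1-p}\,d\rho(b)
\end{equation}
and
\begin{equation}\label{eqn:J}
h(t)=\Big(\int_{[0,1]}(1-b+b\,t)^{1-q}\,d\rho(b)\Big)^{1-p},
\end{equation}
where $\rho\ne0$ is a finite positive measure. Sufficient conditions of this kind go back to \cite{FL61,Peetre64}, and for $p=2$ either formula yields all of $\cI_2$. To our knowledge, no description of $\cI_p$ has been available for any other $p\in(1,\infty)$. We refer to Ameur's survey \cite{Ameur19} for background.

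Our first result describes $\cI_p$ for every $p$.

\begin{thm}\label{thm:main}
A function $h:(0,\infty)\to(0,\infty)$ belongs to $\cI_p$ if and only if there are real spaces $L^p(\nu_0)$, $L^p(\nu_1)$ and a closed affine subspace $M$ of $L^p(\nu_0)\oplus L^p(\nu_1)$ such that
\[
h(t)=\min\big\{\|f_0\|^p+t\|f_1\|^p:(f_0,f_1)\in M\big\}\qquad(t>0).
\]
\end{thm}

We prove this for any finite number of weights, and for functions which are given only on an arbitrary set of values of the weights; see Theorem \ref{thm:general}.

For $p=2$, the minimum can be computed with the spectral theorem, and the result is \eqref{eqn:J}. One might expect a similar reduction to an analytic kernel for other exponents. Our second result shows that there is none, and that $\cI_p$ lies between two classes defined by differential inequalities. To state it, we associate with $h$ its \emph{local exponent}
\[
\theta(s)=\frac{d}{ds}\log h(e^s)\qquad(s\in\bR).
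\]
The Stein--Weiss theorem is the case of constant $\theta$.

\begin{thm}\label{thm:flexible}
Let $p\ne2$.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item If $h\in\cI_p$, then $h'$ exists and is locally Lipschitz, $0\le\theta\le1$, and
\[
-\frac{\theta(1-\theta)}{p-1}\le\theta'\le\theta(1-\theta)\quad\text{almost everywhere}.
\]
\item There is a constant $c_p>0$ such that $\cI_p$ contains every $C^3$ function $h:(0,\infty)\to(0,\infty)$ with $0<\theta<1$ and
\[
|\theta'|+|\theta''|\le c_p\,\theta(1-\theta).
\]
\item There is a function in $\cI_p$ which is not $C^2$ on any open interval.
\end{enumerate}
\end{thm}

In particular, if $p\ne2$ and $0<a<1$, then $t^a\exp(g(\log t))$ belongs to $\cI_p$ whenever $g\in C^3(\bR)$ and $g',g'',g'''$ are uniformly small enough. Thus the Stein--Weiss theorem, with its constant one, is stable under perturbations of the exponent for every $p$ except $p=2$. The functions \eqref{eqn:K} and \eqref{eqn:J} are real analytic, so they do not exhaust $\cI_p$.

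There is also a consequence for Peetre's $K$-functional
\[
K(r,x)=\inf\{\|x_0\|_0+r\|x_1\|_1:x=x_0+x_1\}.
\]

\begin{cor}\label{cor:calderon}
Let $p\ne2$. There are a finite dimensional couple of weighted $\ell^p$ spaces and vectors $x,y$ such that $K(r,y)\le K(r,x)$ for all $r>0$, but no operator which is a contraction on both spaces maps $x$ to $y$.
\end{cor}

For $p=2$, such an operator always exists by a theorem of Ameur \cite{Ameur03}. For general $p$, it exists if its norms are allowed to be bounded by a constant larger than one; see \cite{Sparr78}.

Theorem \ref{thm:main} is proved in Section \ref{sec:method}. Section \ref{sec:prelim} collects the operations which preserve $\cI_p$ and derives part (a) of Theorem \ref{thm:flexible}. Part (b) and Corollary \ref{cor:calderon} are proved in Section \ref{sec:proof}, and the example for part (c) is constructed in Section \ref{sec:example}.

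\section{A general method for constructing interpolation weights}
\label{sec:method}

Fix $d\ge1$ and let $P=(0,\infty)^{d+1}$. For $t=(t_0,\ldots,t_d)\in P$ and $f=(f_0,\ldots,f_d)$ in a direct sum $\bigoplus_{j=0}^dL^p(\nu_j)$, write
\[
\|f\|_t^p=\sum_{j=0}^dt_j\|f_j\|^p.
\]
We call $M$ \emph{admissible} if it is a non-empty closed affine subspace of such a direct sum of real $L^p$ spaces and $0\notin M$. In this case, let
\[
h_M(t)=\min\{\|f\|_t^p:f\in M\}\qquad(t\in P).
\]
The minimum is attained by reflexivity. The function $h_M$ is homogeneous of degree one and concave, hence continuous, and
\begin{equation}\label{eqn:lower}
h_M(t)\ge h_M(1,\ldots,1)\min_jt_j>0.
\end{equation}

The following result rests on the familiar fact that an operator on $L^p$ extends with the same norm to functions with values in a subspace of $L^p$; see \cite{Kwapien72,Pisier10}.

\begin{prop}\label{prop:sufficient}
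Let $M$ be admissible and let $w=(w_0,\ldots,w_d)$ be a tuple of weights on $(\Omega,\mu)$. Suppose that $T$ is a linear operator on the real or complex space $\Sigma=\sum_jL^p(w_j)$ which is a contraction of each $L^p(w_j)$. Then $L^p(h_M(w))\subset\Sigma$, and $T$ is a contraction of $L^p(h_M(w))$.
\end{prop}

\begin{proof}
Splitting $\Omega$ according to which $w_j$ is smallest, we see from \eqref{eqn:lower} that $L^p(h_M(w))$ is continuously contained in $\Sigma$.

Suppose first that $x\in L^p(h_M(w))$ vanishes outside $w^{-1}(Q)$ for a compact set $Q\subset P$, and let $\varepsilon>0$. Since $h_M$ is continuous, there are a finite Borel partition $(Q_k)$ of $Q$ and vectors $f^k\in M$ with
\[
\|f^k\|_t^p\le(1+\varepsilon)h_M(t)\qquad(t\in Q_k).
\]
The functions $x_k=x\,1_{w^{-1}(Q_k)}$ belong to every $L^p(w_j)$. For fixed $j$ and $\sigma$, we apply the hypothesis on $T$ to $\sum_kf^k_j(\sigma)x_k\in L^p(w_j)$. Integrating with respect to $d\nu_j(\sigma)$ and summing over $j$ gives
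\begin{align*}
\int\Big\|\sum_k(Tx_k)(\omega)f^k\Big\|_{w(\omega)}^p\,d\mu(\omega)
&\le\int\Big\|\sum_kx_k(\omega)f^k\Big\|_{w(\omega)}^p\,d\mu(\omega)\\
&\le(1+\varepsilon)\int|x|^p\,h_M(w)\,d\mu.
\end{align*}
Tonelli's theorem applies because the $f^k_j$ have $\sigma$-finite supports. If $\gamma_k$ are scalars with sum $1$, then the real part of $\sum_k\gamma_kf^k$ belongs to $M$. By homogeneity,
\[
\Big\|\sum_k\gamma_kf^k\Big\|_t^p\ge\Big|\sum_k\gamma_k\Big|^ph_M(t)
\]
for arbitrary scalars $\gamma_k$. The first integral above therefore dominates $\int|Tx|^ph_M(w)\,d\mu$, and we let $\varepsilon\to0$.

A general $x\in L^p(h_M(w))$ is the limit in that space of functions $x^{(n)}$ of the kind just treated. Since $T$ is continuous on $\Sigma$, a subsequence of $(Tx^{(n)})$ converges to $Tx$ almost everywhere. Fatou's lemma completes the proof.
\end{proof}

For the converse, we combine a cone separation argument of the type used by Agler \cite{Agler90} with the Lumer--Phillips criterion for contraction semigroups \cite{LP61}. Let $J(a)=|a|^{p-1}\sgn a$ for $a\in\bR$. We apply $J$ to vectors coordinatewise.

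\begin{thm}\label{thm:general}
Let $\emptyset\ne\Lambda\subset P$ and let $h:\Lambda\to(0,\infty)$. The following are equivalent.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item For all distinct $t^1,\ldots,t^n\in\Lambda$, every real $n\times n$ matrix which is a contraction for each of the norms $(\sum_it^i_j|a_i|^p)^{1/p}$, $0\le j\le d$, on $\bR^n$ is a contraction for the norm $(\sum_ih(t^i)|a_i|^p)^{1/p}$.
\item For all distinct $t^1,\ldots,t^n\in\Lambda$, there are $N\ge1$ and vectors $f^i_j\in\bR^N$ such that
\begin{equation}\label{eqn:kernel}
\sum_{j=0}^dt^i_j\,\langle Jf^i_j,f^k_j\rangle=h(t^i)\qquad(1\le i,k\le n).
\end{equation}
\item There is an admissible $M$ with $h=h_M$ on $\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii). For $a\in\bR^n$ and $0\le j\le d$, consider the matrix
\[
B_j(a)=\big[t^i_j\,J(a_i)\,a_k\big]_{i,k=1}^n.
\]
Let $\cC$ be the set of finite sums of such matrices. Since $B_j(ra)=r^pB_j(a)$ for $r\ge0$, this is the convex cone generated by the compact set of all $B_j(a)$ with $\|a\|=1$. The trace is strictly positive on this compact set, so $\cC$ is closed.

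We claim that the matrix $[h(t^i)]_{i,k}$, whose rows are constant, belongs to $\cC$. If not, there is a real matrix $A$ such that
\[
\sum_it^i_j\,J(a_i)\,(Aa)_i\ge0\ \text{ for all }a\text{ and }j,
\qquad\text{but}\qquad\sum_{i,k}h(t^i)A_{ik}<0.
\]
If $a(r)=e^{-rA}a$ and $v_1,\ldots,v_n>0$, then
\[
\frac{d}{dr}\sum_iv_i|a_i(r)|^p=-p\sum_iv_i\,J(a_i(r))\,(Aa(r))_i.
\]
Taking $v_i=t^i_j$, we find that $e^{-rA}$ is a contraction for each of the $d+1$ given norms when $r\ge0$. For $v_i=h(t^i)$ and $a=(1,\ldots,1)$, however, the derivative at $r=0$ is strictly positive. This contradicts (i) and proves the claim.

After adding zero terms if necessary, we have
\[
[h(t^i)]_{i,k}=\sum_{j=0}^d\sum_{l=1}^NB_j(a^{j,l}).
\]
The vectors $f^i_j=(a^{j,l}_i)_{l=1}^N$ satisfy \eqref{eqn:kernel}.

(ii) $\Rightarrow$ (iii). Let $S=\{t^1,\ldots,t^n\}\subset\Lambda$, and regard $f^i=(f^i_j)_j$ as an element of $\bigoplus_j\ell^p_N$. The case $k=i$ of \eqref{eqn:kernel} says that $\|f^i\|_{t^i}^p=h(t^i)$. If $g$ is an affine combination of $f^1,\ldots,f^n$, then \eqref{eqn:kernel} and H\"older's inequality give
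\[
h(t^i)=\sum_jt^i_j\langle Jf^i_j,g_j\rangle\le\|f^i\|_{t^i}^{p-1}\|g\|_{t^i}.
\]
Thus, for each finite $S\subset\Lambda$, we have vectors $f^t_S$, $t\in S$, such that
\begin{equation}\label{eqn:finite}
\|f^t_S\|_t^p=h(t)\le\|g\|_t^p
\end{equation}
for all $t\in S$ and all $g$ in their affine hull. Put $f^t_S=0$ if $t\notin S$.

Choose an ultrafilter on the set of finite subsets of $\Lambda$ which contains $\{S:t\in S\}$ for every $t\in\Lambda$. An ultraproduct of $L^p$ spaces is isometric to an $L^p$ space \cite[Theorem 3.3]{Heinrich80}. Hence each bounded family $(f^t_S)_S$ defines an element $f^t$ of a fixed direct sum of $d+1$ real $L^p$ spaces. Let $M$ be the closed affine hull of $\{f^t:t\in\Lambda\}$. Passing to the limit in \eqref{eqn:finite}, we obtain
\[
\|f^t\|_t^p=h(t)\le\|g\|_t^p\qquad(t\in\Lambda,\ g\in M).
\]
So $M$ is admissible and $h=h_M$ on $\Lambda$.

(iii) $\Rightarrow$ (i) is a special case of Proposition \ref{prop:sufficient}.
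\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=1$ and $\Lambda=\{(1,t):t>0\}$. If $h\in\cI_p$, then condition (i) holds. For complex scalars, this uses the fact that a contraction of a real weighted $\ell^p$ space is also a contraction of the complex one, because $|z|^p$ is a constant multiple of $\int_0^{2\pi}|\operatorname{Re}(e^{i\phi}z)|^p\,d\phi$. Hence $h(t)=h_M(1,t)$ for some admissible $M$.

Conversely, if the positive function $h$ has this form, then $0\notin M$ and $w_0h(w_1/w_0)=h_M(w_0,w_1)$. So $h\in\cI_p$ for both scalar fields by Proposition \ref{prop:sufficient}.
\end{proof}

\begin{rem}
The classical description of $\cI_2$ can be read off from Theorem \ref{thm:main}. Let $E$ be the closed linear span of $M$, choose $v\in E$ with $M=\{f\in E:\langle f,v\rangle=1\}$, and let $B$ be the compression to $E$ of the projection onto $L^2(\nu_1)$. Then
\[
h(t)=\min_{\langle f,v\rangle=1}\langle(1-B+tB)f,f\rangle=\langle(1-B+tB)^{-1}v,v\rangle^{-1},
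\]
which is \eqref{eqn:J} with a scalar spectral measure of $B$ as $\rho$.
\end{rem}

\section{Preliminaries about interpolation functions}
\label{sec:prelim}

We will build interpolation functions from the following standard operations.

\begin{lem}\label{lem:operations}
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item The class $\cI_p$ contains $1$ and $t$. It is closed under positive multiples, sums and dilations $h(t)\mapsto h(\lambda t)$, and under everywhere finite integrals $\int_\bR h_\tau\,d\tau$ of jointly measurable families.
\item A function $h$ belongs to $\cI_p$ if and only if $h^*(t)=h(t^{1-p})^{1-q}$ belongs to $\cI_q$.
\item If $h_1,\ldots,h_n\in\cI_p$, then $(h_1^{1-q}+\cdots+h_n^{1-q})^{1-p}\in\cI_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the definition and Tonelli's theorem.

For (b), Theorem \ref{thm:general} allows us to consider only real matrices. A matrix is a contraction of $\ell^q_n(v)$ if and only if its transpose is a contraction of $\ell^p_n(v^{1-p})$. Let $h\in\cI_p$, and let $T$ be a contraction of $\ell^q_n$ and of $\ell^q_n(v)$. Then its transpose is a contraction of $\ell^p_n(h(v^{1-p}))$, so $T$ is a contraction of $\ell^q_n(h^*(v))$. The converse follows by symmetry, as $(1-p)(1-q)=1$.

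The function in (c) corresponds under (b) to $h_1^*+\cdots+h_n^*$.
\end{proof}

It is convenient to pass to the variable $s=\log t$. We write $H(s)=h(e^s)$, so that $\theta=H'/H$, and we put
\[
L=\frac{d}{ds}-\frac{d^2}{ds^2},\qquad G(s)=\min(1,e^s).
\]
Then $LG=\delta_0$, and
\begin{equation}\label{eqn:LH}
LH(s)=-t^2h''(t)=H(s)\big(\theta(s)(1-\theta(s))-\theta'(s)\big).
\end{equation}
For concave $h$, this holds in the sense of distributions. The local exponent of $h^*$ is
\begin{equation}\label{eqn:dual}
\theta^*(s)=\theta((1-p)s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:flexible} \textup{(a)}]
By Theorem \ref{thm:main}, $h$ is positive and concave. Hence $0\le\theta\le1$ almost everywhere, and \eqref{eqn:LH} gives $\theta'\le\theta(1-\theta)$ as distributions. The same applies to $h^*$, which by \eqref{eqn:dual} yields $(1-p)\theta'\le\theta(1-\theta)$. Therefore $\theta'$ is a bounded function. It follows that $\theta$ is Lipschitz and that $h'$ is locally Lipschitz.
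\end{proof}

\begin{rem}
The condition in Theorem \ref{thm:flexible} (a) is not sufficient. Suppose that $h\in\cI_p$ is affine on an open interval, and let $f\in M$ be the minimizer at a point of this interval. The affine function $\|f_0\|^p+t\|f_1\|^p$ touches $h$ from above, so $f$ is the minimizer on the whole interval. The derivatives of both $\|f_0\|^p$ and $\|f_1\|^p$ along $M$ then vanish at $f$. By convexity, $f$ is the minimizer for all $t$, and $h$ is affine everywhere. On the other hand, the $C^1$ function which equals $1+t$ on $[1,2]$ and has constant local exponent on each of the two remaining intervals satisfies the condition in (a).
\end{rem}

Finally, recall that a positive concave $C^2$ function on $(0,\infty)$ can be written as
\[
h(t)=\alpha+\beta t-\int_0^\infty\min(t,r)\,h''(r)\,dr
\]
with $\alpha,\beta\ge0$. In the variable $s$, this reads
\begin{equation}\label{eqn:green}
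H(s)=\alpha+\beta e^s+(G*LH)(s).
\end{equation}

\section{Proof of Theorem \ref{thm:flexible} (b)}
\label{sec:proof}

If $p>2$, then \eqref{eqn:dual} and Lemma \ref{lem:operations} (b) show that we may take $c_p=c_q/(p-1)^2$ once $c_q$ has been found. We therefore assume that $1<p<2$ until part (b) has been proved.

The plan is to find a single function in $\cI_p$ which tolerates arbitrary small perturbations on an interval, and then to write $h$ as an integral of perturbed dilates of it. For the first step, affine subspaces of dimension one suffice. Call $\varphi:\bR\to\bR$ a \emph{$p$-potential} if
\[
\varphi(x)=\int_\bR|x-y|^p\,d\nu(y)
\]
for a non-zero, absolutely continuous, positive measure $\nu$ with $\int(1+|y|^p)\,d\nu<\infty$. Such a function is positive and convex. Applying Theorem \ref{thm:main} to the line $\{(x-\mathrm{id},1-x):x\in\bR\}$ in $L^p(\nu)\oplus\bR$, we see that
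\begin{equation}\label{eqn:line}
h_\varphi(t)=\min_{x\in\bR}\big(\varphi(x)+t|1-x|^p\big)
\end{equation}
belongs to $\cI_p$. Our starting point is the $p$-potential
\[
\varphi_0(x)=\int_\bR|x-y|^p(1+y^2)^{-1-p/2}\,dy,
\]
which is smooth and even and satisfies $\varphi_0''>0$.

The next lemma is where $p\ne2$ is essential. It uses the Fourier inversion of $p$-potentials, a technique known from the theory of isometric embeddings into $L^p$; see \cite{Koldobsky05}. All functions below are real valued.

\begin{lem}\label{lem:potential}
If $f\in C^3(\bR)$ is supported in $[0,1]$ and $\|f\|_{C^3}$ is sufficiently small, then $\varphi_0+f$ is a $p$-potential.
\end{lem}

\begin{proof}
Let
\[
\varrho(y)=\int_\bR\sgn(y-x)\,|y-x|^{1-p}f'''(x)\,dx.
\]
The kernel is locally integrable since $p<2$, and for $|y|\ge2$ we may integrate by parts three times. This gives
\begin{equation}\label{eqn:rho}
|\varrho(y)|\le C\|f\|_{C^3}(1+y^2)^{-1-p/2}\qquad(y\in\bR),
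\end{equation}
with $C$ depending only on $p$. Let $\mathcal Ff(\xi)=\int f(x)e^{-ix\xi}\,dx$. The Fourier transform of $\sgn(x)|x|^{1-p}$ is $-i\kappa\sgn(\xi)|\xi|^{p-2}$, where $\kappa=2\Gamma(2-p)\sin(\pi p/2)>0$. Hence
\[
\mathcal F\varrho(\xi)=-\kappa|\xi|^{1+p}\mathcal Ff(\xi),
\]
and in particular $\int\varrho=0$. There is also a constant $\kappa'>0$ such that $|x|^p=\kappa'\int(1-\cos x\xi)|\xi|^{-1-p}\,d\xi$. By \eqref{eqn:rho}, Fubini's theorem applies and shows that
\[
\int|x-y|^p\varrho(y)\,dy=-\kappa'\int\operatorname{Re}\big(e^{ix\xi}\mathcal F\varrho(\xi)\big)\frac{d\xi}{|\xi|^{1+p}}=2\pi\kappa\kappa'f(x).
\]
So $\varphi_0+f$ is represented by the density $(1+y^2)^{-1-p/2}+\varrho(y)/(2\pi\kappa\kappa')$. By \eqref{eqn:rho}, this density is positive when $\|f\|_{C^3}$ is small.
\end{proof}

Let $h_0=h_{\varphi_0}$ and $I=[e^{-1},e]$.

\begin{lem}\label{lem:legendre}
The function $h_0$ is smooth. If $g\in C^3(0,\infty)$ is supported in $I$ and $\|g\|_{C^3}$ is sufficiently small, then $h_0+g\in\cI_p$.
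\end{lem}

\begin{proof}
The smooth function
\[
\tau_0(x)=\frac{\varphi_0'(x)}{p(1-x)^{p-1}}
\]
has positive derivative and maps $(0,1)$ onto $(0,\infty)$. Its inverse $x_0(t)$ is the minimizer in \eqref{eqn:line}. Hence $h_0$ is smooth and $h_0'=(1-x_0)^p$.

For small $g$, put $x_g=1-(h_0'+g')^{1/p}$. This function agrees with $x_0$ outside $I$, and it tends to $x_0$ in $C^2(I)$ as $\|g\|_{C^3}\to0$. So for small $g$, it is a $C^2$ diffeomorphism of $(0,\infty)$ onto $(0,1)$. Its inverse $\tau_g$ agrees with $\tau_0$ outside the compact interval $x_0(I)$ and tends to $\tau_0$ in $C^2(x_0(I))$. Define
\[
\varphi(x)=(h_0+g)(\tau_g(x))-\tau_g(x)(1-x)^p\qquad(0<x<1),
\]
and let $\varphi=\varphi_0$ elsewhere. Then $\varphi=\varphi_0$ outside $x_0(I)$. Since $(h_0+g)'(\tau_g(x))=(1-x)^p$, we have
\begin{equation}\label{eqn:phi}
\varphi'(x)=p\,\tau_g(x)(1-x)^{p-1}\qquad(0<x<1).
\end{equation}
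It follows that $\|\varphi-\varphi_0\|_{C^3}\to0$ as $\|g\|_{C^3}\to0$. By Lemma \ref{lem:potential}, $\varphi$ is a $p$-potential for small $g$. By \eqref{eqn:phi}, the convex function $\varphi(x)+t|1-x|^p$ has a critical point at $x_g(t)$, where its value is $(h_0+g)(t)$. Thus $h_0+g=h_\varphi\in\cI_p$.
\end{proof}

In order to integrate over all dilations, we need a function which behaves like $\min(1,t)$ at both ends.

\begin{lem}\label{lem:kernel}
There are a smooth function $K:\bR\to(0,\infty)$ and $\varepsilon>0$ with the following properties.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $0\le G(s)-K(s)\le2e^{-|s|}G(s)$ for all $s\in\bR$.
\item If $g\in C^3(\bR)$ is supported in $[-1,1]$ and $\|g\|_{C^3}\le\varepsilon$, then $(K+g)\circ\log$ belongs to $\cI_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h_1(t)=h_0(t)+1+t$, and define $K$ by
\[
K(\log t)=\big(1+t^{1-q}+h_1(t)^{1-q}\big)^{1-p}.
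\]
Since $h_1(t)\ge\max(1,t)$, we have
\[
1\le(K(s)/G(s))^{1-q}\le1+2e^{-(q-1)|s|}.
\]
This implies (a), because $p-1<1<q-1$.

If $g$ is as in (b) and is small enough, then the function
\[
\widetilde h_1(t)=\big((K+g)(\log t)^{1-q}-1-t^{1-q}\big)^{1-p}
\]
is well defined and agrees with $h_1$ outside $I$. Moreover, it tends to $h_1$ in $C^3(I)$ as $\|g\|_{C^3}\to0$. For small $g$, Lemma \ref{lem:legendre} and Lemma \ref{lem:operations} (a) therefore show that $\widetilde h_1\in\cI_p$. Now apply Lemma \ref{lem:operations} (c) to $1$, $t$ and $\widetilde h_1$.
\end{proof}

The weight
\[
\omega(u)=e^{|u|/2}\max(1,e^{-u})=e^{|u|/2}/G(u)
\]
is submultiplicative. Hence the set $\cM$ of real measures $\Phi$ on $\bR$ with $\int\omega\,d|\Phi|<\infty$ is an algebra under convolution. We identify functions with measures in the usual way. For $\Phi\in\cM$, the Laplace transform
\[
\widehat\Phi(a)=\int e^{-au}\,d\Phi(u)\qquad(0\le a\le1)
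\]
is continuous. If $L\Phi\in\cM$ as well, then
\begin{equation}\label{eqn:symbol}
\widehat{L\Phi}(a)=a(1-a)\widehat\Phi(a),
\end{equation}
as one sees by convolving with a test function.

The last lemma says that convolution acts on $LH$ almost as multiplication if $\theta$ varies slowly.

\begin{lem}\label{lem:slow}
Let $0<c\le1/4$, and let $h$ be a positive $C^3$ function with
\begin{equation}\label{eqn:slow}
0<\theta<1,\qquad|\theta'|+|\theta''|\le c\,\theta(1-\theta).
\end{equation}
Then $m=LH$ is positive, and $m(s-u)\le\omega(u)m(s)$ for all $s,u\in\bR$. For each $\Phi\in\cM$, the function $\Phi*m$ is $C^1$, and
\[
\Phi*m=\big(\widehat\Phi(\theta)+o(1)\big)m,\qquad(\Phi*m)'=\big(\theta\,\widehat\Phi(\theta)+o(1)\big)m.
\]
For fixed $\Phi$, the terms $o(1)$ tend to zero as $c\to0$, uniformly in $s$ and in all $h$ satisfying \eqref{eqn:slow}.
\end{lem}

\begin{proof}
By \eqref{eqn:LH}, we have $m\ge(1-c)\theta(1-\theta)H>0$ and
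\[
m'=\theta m+H\big((1-2\theta)\theta'-\theta''\big).
\]
Therefore $|m'/m-\theta|\le2c\le1/2$. Integration gives $m(s-u)\le\omega(u)m(s)$, and hence $|m'(s-u)|\le2\omega(u)m(s)$. In particular, $\Phi*m$ is $C^1$ with derivative $\Phi*m'$. Since $|\theta'|\le c$, we also obtain
\[
\Big|\frac{m'(s-u)}{m(s-u)}-\theta(s)\Big|\le c(2+|u|),\qquad
\Big|\log\frac{m(s-u)}{m(s)}+\theta(s)u\Big|\le c(2|u|+u^2).
\]
Consequently, the suprema over $s$ and $h$ of
\[
\Big|\frac{m(s-u)}{m(s)}-e^{-\theta(s)u}\Big|\quad\text{and}\quad
\Big|\frac{m'(s-u)}{m(s)}-\theta(s)e^{-\theta(s)u}\Big|
\]
are at most $3\omega(u)$, and they tend to zero for each $u$ as $c\to0$. We integrate against $|\Phi|$ and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flexible} \textup{(b)}]
Let $K$ and $\varepsilon$ be as in Lemma \ref{lem:kernel}, and put $E=G-K$. Part (a) of that lemma shows that $E\in\cM$. We claim that $LE=\delta_0-LK$ belongs to $\cM$ too. Since $K\circ\log\in\cI_p$ is concave, the smooth function $LK$ is non-negative. Testing $LE$ against translates of a fixed non-negative bump function and integrating by parts, we find that
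\[
\int_n^{n+1}LK\le C\int_{n-1}^{n+2}E\qquad(|n|\ge3).
\]
Multiplying by $\omega(n)$ and summing over $n$ proves the claim.

The function
\[
b(a)=1-a(1-a)\widehat E(a)
\]
is continuous on $[0,1]$ and equals $1$ at the endpoints. For $0<a<1$, we have $\int e^{-au}G(u)\,du=1/(a(1-a))$, so
\[
b(a)=a(1-a)\int e^{-au}K(u)\,du>0.
\]
Also, $E\ge0$ and $E\ne0$, since $K$ is smooth and $G$ is not. Thus $\widehat E/b$ is continuous and strictly positive on $[0,1]$.

Let $\eta>0$ be a small number, to be fixed below. The functions $\widehat\psi$ with $\psi\in C_c^\infty(\bR)$ form a subalgebra of $C[0,1]$, which is dense by the Stone--Weierstrass theorem. Approximating $\widehat E/b$, we choose $\psi$ such that $\widehat\psi\ge0$ and $|\widehat E-b\widehat\psi|\le\eta$ on $[0,1]$. Let
\[
F=E+E*L\psi-\psi.
\]
Both $F$ and $LF$ belong to $\cM$, and $\widehat F=\widehat E-b\widehat\psi$. By \eqref{eqn:symbol},
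\begin{equation}\label{eqn:small}
|\widehat F|\le\eta,\qquad|\widehat{LF}|\le\eta,\qquad\widehat{L\psi}\ge0.
\end{equation}

Now let $h$ satisfy \eqref{eqn:slow}, and put
\[
m=LH,\qquad v=m+L\psi*m,\qquad R=F*m.
\]
We apply Lemma \ref{lem:slow} to the three measures $L\psi$, $F$ and $LF$, none of which depends on $h$. By \eqref{eqn:small}, there is a choice of $c>0$, depending only on $p$ and $\eta$, for which $v\ge m/2$ and for which the $C^1$ functions $R$ and $LR=LF*m$ satisfy
\[
|R|,\ |R'|,\ |LR|,\ |(LR)'|\le2\eta m.
\]
Since $R''=R'-LR$, it follows that $R$ is $C^3$ and
\begin{equation}\label{eqn:R}
|R^{(k)}|\le6\eta m\qquad(0\le k\le3).
\end{equation}

Because $G*L\psi=\psi$, we have
\[
K*v=(G-E)*m+(\psi-E*L\psi)*m=G*m-R.
\]
The convolutions converge absolutely. Indeed, $K\le G$ and $K*|L\psi|$ is bounded by a multiple of $G$, while $G*m$ is finite by \eqref{eqn:green}, which applies since $m>0$. The same formula now gives
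\[
H(s)=\alpha+\beta e^s+(K*v)(s)+R(s).
\]

It remains to distribute the error $R$ among the translates of $K$. Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, independently of all previous choices, and define
\[
g_\tau(u)=\frac{\chi(u)R(\tau+u)}{v(\tau)}\qquad(\tau,u\in\bR).
\]
Then
\begin{equation}\label{eqn:decomposition}
H(s)=\alpha+\beta e^s+\int_\bR v(\tau)\,(K+g_\tau)(s-\tau)\,d\tau.
\end{equation}
For $|u|\le1$, we have $m(\tau+u)\le e^{3/2}m(\tau)\le2e^{3/2}v(\tau)$. So \eqref{eqn:R} shows that $\|g_\tau\|_{C^3}\le C_0\eta$ for all $\tau$, where $C_0$ depends only on $\chi$. We fix $\eta=\varepsilon/C_0$ and let $c_p$ be the corresponding value of $c$. By Lemma \ref{lem:kernel} (b), every $(K+g_\tau)\circ\log$ belongs to $\cI_p$. Translations in $s$ are dilations in $t$, so \eqref{eqn:decomposition} and Lemma \ref{lem:operations} (a) show that $h\in\cI_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:calderon}]
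Let $p\ne2$. By Theorem \ref{thm:flexible} (b), there is a function $h\in\cI_p$ with $h(1)=1$ which is not real analytic. Let $k_b(t)=(1-b+bt^{1-q})^{1-p}$ be the kernel in \eqref{eqn:K}, and note that $k_b(1)=1$. The probability measures on $[0,1]$ form a weak-$*$ compact set. Hence there is a finite set $\{t_1,\ldots,t_n\}$ containing $1$ on which $h$ does not agree with any function of the form \eqref{eqn:K}. The vectors $(k_b(t_i))_i$ generate a closed convex cone, so there are real numbers $\gamma_i$ with
\[
\sum_i\gamma_ik_b(t_i)\ge0\quad(0\le b\le1),\qquad\sum_i\gamma_ih(t_i)<0.
\]
Choose $x,y\in\bR^n$ with $|x_i|^p-|y_i|^p=\gamma_i$, and consider the couple $(\ell^p_n,\ell^p_n((t_i)))$. Minimizing in each coordinate gives
\[
K_p(r,x):=\inf_{x=x_0+x_1}\big(\|x_0\|_0^p+r\|x_1\|_1^p\big)=\sum_i\big(1+(rt_i)^{1-q}\big)^{1-p}|x_i|^p.
\]
For each $r$, the kernel on the right is a positive multiple of some $k_b$. Thus $K_p(r,y)\le K_p(r,x)$ for all $r>0$. This is equivalent to $K(r,y)\le K(r,x)$ for all $r>0$, because by convex duality both conditions say that
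\[
\inf_{\|z\|_0\le\lambda}\|y-z\|_1\le\inf_{\|z\|_0\le\lambda}\|x-z\|_1\qquad(\lambda>0);
\]
cf.\ \cite[Section 2.1]{Ameur19}. On the other hand, $y$ has larger norm than $x$ in $\ell^p_n((h(t_i)))$. Since $h\in\cI_p$, no contraction of the couple maps $x$ to $y$.
\end{proof}

\section{A non-smooth example}
\label{sec:example}

We finish by proving Theorem \ref{thm:flexible} (c). The correspondence $h\mapsto h^*$ preserves the property of being $C^2$ on some open interval, so we may again assume that $1<p<2$. We will use \eqref{eqn:line} with a $p$-potential whose second derivative is finite everywhere but discontinuous.

For $n\ge1$, let $y_n=\frac12+4^{-n}$ and $\varepsilon_n=8^{-n}$. Let $\nu_n$ be the measure with constant density $\varepsilon_n^{1-p}$ on $[y_n-\varepsilon_n,y_n+\varepsilon_n]$. Let $\nu$ be the sum of all the $\nu_n$ and of their reflections in the origin. Since $\nu_n$ has mass $2\varepsilon_n^{2-p}$, the measure $\nu$ is finite, and it has compact support. Put
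\[
\varphi(x)=\int|x-y|^p\,d\nu(y),\qquad V(x)=\int|x-y|^{p-2}\,d\nu(y).
\]

The function $V$ is lower semicontinuous by Fatou's lemma. It is finite away from $\pm\frac12$, where the density of $\nu$ is locally bounded. It is also finite at $\pm\frac12$, because
\[
\int|\tfrac12-y|^{p-2}\,d\nu_n(y)\le2\varepsilon_n^{2-p}\big(\tfrac12\,4^{-n}\big)^{p-2}\le4\cdot2^{-n(2-p)}.
\]
However, $\int|y_n-y|^{p-2}\,d\nu_n(y)=2/(p-1)$ for every $n$. Applying Fatou's lemma to the contribution of $\nu-\nu_n$, we obtain
\[
\liminf_{n\to\infty}V(y_n)\ge V(\tfrac12)+\frac{2}{p-1}.
\]
So $V$ is discontinuous at $\frac12$.

For $a\ne0$ and $b\in\bR$, we have the elementary inequality
\[
|J(b)-J(a)|\le C|a|^{p-2}|b-a|.
\]
Together with dominated convergence, it shows that $\varphi'(x)=p\int J(x-y)\,d\nu(y)$ is differentiable everywhere, with $\varphi''=p(p-1)V>0$. As $\varphi$ is even, the function
\[
\tau(x)=\frac{\varphi'(x)}{p(1-x)^{p-1}}
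\]
is a differentiable increasing bijection of $(0,1)$ onto $(0,\infty)$. Its derivative is positive, lower semicontinuous and discontinuous at $\frac12$. Let $x(t)$ be the inverse of $\tau$, and let $h=h_\varphi\in\cI_p$. As in the proof of Lemma \ref{lem:legendre}, we have $h'(t)=(1-x(t))^p$. Therefore
\[
h''(t)=-\frac{p\,(1-x(t))^{p-1}}{\tau'(x(t))}
\]
exists everywhere, is lower semicontinuous, and is discontinuous at $t_0=\tau(\frac12)$.

To spread this singularity over the half-line, let $(\lambda_n)$ be a dense sequence in $(0,\infty)$ and put
\[
\widetilde h(t)=\sum_{n=1}^\infty2^{-n}\frac{h(\lambda_nt)}{h(\lambda_n)}.
\]
By concavity, $h(\lambda t)/h(\lambda)\le\max(1,t)$. By Theorem \ref{thm:flexible} (a) and \eqref{eqn:LH}, we also have $0\le th'(t)\le h(t)$ and $|t^2h''(t)|\le q\,h(t)$. Hence the series and its first two termwise derivatives converge locally uniformly, and $\widetilde h\in\cI_p$ by Lemma \ref{lem:operations} (a).

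For each $n$, the function $\widetilde h''$ is the sum of the second derivative of the $n$-th term and a lower semicontinuous function. A sum of two real valued lower semicontinuous functions is continuous at a point only if both summands are. Consequently, $\widetilde h''$ is discontinuous at each of the points $t_0/\lambda_n$. These points are dense, which proves Theorem \ref{thm:flexible} (c).

\end{document}
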